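# Exact Diffusion on Riemannian Manifolds: Linear Convergence and Communication Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known intrinsic diffusion methods on Riemannian manifolds are biased when the step-size is constant and converge sublinearly when it decays. We remove the bias by extending the correction step of exact diffusion. The correction is stored on the links of the network, so that curvature cannot create false equilibria. The method applies to every complete manifold with bounded curvature and positive injectivity radius, and to every connected undirected graph. With a constant step-size it converges at rate $O(1/i)$ for smooth costs, and linearly under strong convexity or gradient dominance. For strongly convex costs with condition number $\kappa$ and spectral gap $\gamma$, an accelerated version needs $O(\sqrt{\kappa/\gamma}\log(1/\varepsilon))$ communication rounds, plus an explicit term independent of $\varepsilon$. The leading term has no curvature factor and matches the Euclidean lower bound. In particular, the network computes the exact Fréchet mean of its data at a linear rate.

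**Keywords:** distributed optimization, exact diffusion, Riemannian manifold, Fréchet mean, holonomy, linear convergence.

## I. Introduction and Review of Exact Diffusion

A network of $N$ agents seeks a minimizer of
$$\mathcal J(w)=\frac1N\sum_{k=1}^N J_k(w),\qquad w\in\mathcal M,\tag{1}$$
where $\mathcal M$ is a complete Riemannian manifold and only agent $k$ knows $J_k$. The basic instance is $J_k(w)=\frac12d^2(w,a_k)$. Its solution is the Fréchet mean of the data $a_k$, which may be rotations, subspaces or covariance matrices.

Let $A$ be a symmetric doubly stochastic matrix on a connected graph, and set $\bar A=(I+A)/2$ and $L=I-\bar A$. Fix $\gamma\in(0,\frac12]$ such that the nonzero eigenvalues of $L$ lie in $[\gamma,1]$. In Euclidean space, the exact diffusion method of Yuan, Ying, Zhao and Sayed [1] can be written as
$$w^+=\bar A\big(w-\mu g+z\big),\qquad z^+=w^+-(w-\mu g),\tag{2}$$
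where $g_k=\nabla J_k(w_k)$ and the correction $z$ starts at zero. Like EXTRA [2] and NIDS [3], it converges linearly to the exact solution of strongly convex problems.

We ask for the same guarantee from an *intrinsic* method. Such a method uses gradients, exponential maps, logarithms and parallel transport, and needs no embedding, shared chart or leader. To our knowledge this question has remained open on general manifolds, even for the Fréchet mean.

Riemannian consensus [4] reaches agreement, but generally not at the mean. The method of [5] nests an entire consensus process inside each gradient step. The tracking flow of [6] is designed for Lie groups, and its convergence is proved in the Euclidean case. Riemannian diffusion [7] converges to a neighborhood of the solution. Decaying step-sizes remove that bias at the cost of sublinear convergence [8], [9], and the regret bounds of [10]–[12] also give only sublinear rates. Exact constant-step methods exist for compact submanifolds of Euclidean space [13]–[15]. They average in the ambient space, and they do not cover hyperbolic space or positive definite matrices with the affine-invariant metric.

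The obstacle is visible in (2). *Every* common point $w$, together with $z_k=\mu\nabla J_k(w)$, is a fixed point. Only the conservation law $\sum_kz_k=0$ singles out the solution. On a curved space the $z_k$ are transported along different paths, and the law is lost.

However, $z_k$ is the sum of the displacements that agent $k$ has received from its neighbors. We record these displacements link by link and rebuild the correction at every iteration. The corrections then cancel whenever the agents agree, whatever paths they have followed. Link variables play a similar role against message loss in [16].

Write $\Gamma_{ab}:T_b\mathcal M\to T_a\mathcal M$ for parallel transport along the shortest geodesic. Orient each link $e=(k,\ell)$ arbitrarily, and attach to it a vector $y_e\in T_{w_k}\mathcal M$ that both endpoints store. Node and link variables carry the norms
$$\|v\|^2=\frac1N\sum_k|v_k|^2,\qquad \|y\|^2=\frac1N\sum_{e=(k,\ell)}\bar a_{k\ell}|y_e|^2 .$$
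For $e=(k,\ell)$, define
$$\sigma_e=\mathrm{Log}_{w_k}w_\ell,\qquad (Bv)_e=\Gamma_{w_kw_\ell}v_\ell-v_k .$$
The adjoint of $B$ is
$$(B^*y)_k=\sum_{e=(\ell,k)}\bar a_{k\ell}\Gamma_{w_kw_\ell}y_e-\sum_{e=(k,\ell)}\bar a_{k\ell}y_e .$$
Since $\sum_{\ell\ne k}\bar a_{k\ell}\le\frac12$, we have $\|B\|\le1$. The operator $B^*B$ is the connection Laplacian of [17].

Following [18], we allow a Chebyshev filter of degree $m\ge1$:
$$\chi(t)=1-t\,q(t)=\frac{1+T_m\big(\frac{1+\gamma-2t}{1-\gamma}\big)}{1+T_m\big(\frac{1+\gamma}{1-\gamma}\big)} .$$
On $[0,\gamma]$ it decreases strictly from $1$ to $\theta=\cosh^{-2}(m\operatorname{artanh}\sqrt\gamma)$. On $[\gamma,1]$ it takes values in $[0,\theta]$. Consequently $q>0$ on $[0,1]$, and
$$e^{-4m\sqrt\gamma}\le\theta\le\min\{1-\gamma,\ 4e^{-2m\sqrt\gamma}\}.\tag{3}$$

---

**Algorithm 1** (Riemannian exact diffusion)

**Setting:** Choose $\mu>0$, $m\ge1$ and $\tau\in(0,1]$. Start from $w_k=w_0$, $p_k=0$ and $y_e=0$.

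**Repeat:**
$$\begin{aligned}
&\psi_k=(1-\tau)p_k-\mu\nabla J_k(w_k)&&\text{(adaptation)}\\
&\phi=\psi-B^*y&&\text{(correction)}\\
&y'=y+q(BB^*)(\sigma+B\phi),\quad \phi'=\psi-B^*y'&&\text{(combination)}\\
&p_k'=\tfrac{1-\tau}{1+\tau}(\phi'_k+\tau p_k),\quad w_k^+=\mathrm{Exp}_{w_k}(\phi'_k-p'_k)&&\text{(move)}\\
&p_k^+=\Gamma_{w_k^+w_k}p'_k,\quad y^+_{(k,\ell)}=\Gamma_{w_k^+w_k}y'_{(k,\ell)}&&\text{(transport)}
\end{aligned}$$

---

An iteration costs one gradient per agent and $m+1$ communication rounds. The agents exchange positions once, and they exchange one tangent vector for each application of $B$. For $\tau=1$ the momentum $p$ vanishes. For $\tau=m=1$ we have $q=1$, and in Euclidean space the algorithm is exactly (2) with $z=-B^*y$.

The geometry enters through one length $r>0$. Throughout, **the sectional curvatures lie in $[-r^{-2},r^{-2}]$ and the injectivity radius is at least $r$.** The letters $C$ and $c$ denote positive absolute constants, which do not depend on the dimension. We need the following classical type of estimate (compare [19]).

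**Lemma 1** (Small triangles). *Let $a,b,o\in\mathcal M$ have pairwise distances at most $D\le r/10$, the smallest being $d$. Then*
$$\|\Gamma_{ab}\Gamma_{bo}-\Gamma_{ao}\|\le CdD/r^2,\tag{4}$$
$$|\mathrm{Log}_ab+\Gamma_{ab}\mathrm{Log}_bo-\mathrm{Log}_ao|\le CdD^2/r^2.\tag{5}$$

*Proof.* See Appendix A. ∎

Section II proves convergence without momentum from any common starting point. Section III shows that the Euclidean rates are recovered after an explicit transient, and applies the results to the Fréchet mean.

## II. Convergence of Riemannian Exact Diffusion

### A. The Optimality Condition

For $\tau=1$, call a state $(w,y)$ an *equilibrium* if $\phi'=0$ and $y'=y$.

**Lemma 2** (Optimality condition). *At every equilibrium, all agents occupy the same stationary point of $\mathcal J$. Every stationary point arises from an equilibrium.*

*Proof.* At an equilibrium $\phi=\phi'=0$, so $q(BB^*)\sigma=0$. Since $q>0$ on $[0,1]$, we get $\sigma=0$, and the agents agree. The blocks of $B^*y$ then sum to zero, so $\psi=B^*y$ gives $\nabla\mathcal J=0$. Conversely, at a common point the range of $B^*$ consists of all vectors whose blocks sum to zero. At a stationary point, $B^*y=\psi$ is therefore solvable. ∎

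### B. Error Recursion

We describe the network from a reference point $b$ close to all agents. Put $x_k=\mathrm{Log}_bw_k$. Transport every vector at $w_k$ to $b$ by $\Gamma_{bw_k}$, keeping its name. All variables now have blocks in one Euclidean space.

Let $(B_0v)_{(k,\ell)}=v_\ell-v_k$, so that $B_0^*B_0=L$, and let $P=\chi(L)$. Define
$$\begin{aligned}
v&=\psi-B_0^*y,\\
y^\flat&=y+B_0\,q(L)(x+v),\\
v^\flat&=\psi-B_0^*y^\flat=v-(I-P)(x+v).
\end{aligned}\tag{6}$$
These are the values that $\phi$, $y'$ and $\phi'$ would take in flat space.

**Lemma 3** (Error recursion).

*(a) Let $\rho=\max_k|x_k|\le r/20$ and $Z=\rho+\|\psi\|+\|y\|$. Then $\|y'\|\le Cm^2Z$ and*
$$\|y'-y^\flat\|+\|\phi'-v^\flat\|\le Cm^5\rho^2Z/r^2.\tag{7}$$

*(b) Let $w_k^+=\mathrm{Exp}_{w_k}t_k$ and $b^+=\mathrm{Exp}_bu$, where $|x_k|,|t_k|,|u|\le s\le r/30$. Identify the tangent spaces at $b^+$ and $b$ by $\Gamma_{bb^+}$. Then $x_k^+=\mathrm{Log}_{b^+}w_k^+$ satisfies*
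$$|x_k^+-(x_k+t_k-u)|\le Cs^2(|x_k|+|x_k^+|)/r^2.\tag{8}$$
*If a vector is transported from $w_k$ to $w_k^+$, its new and old coordinates differ by at most $Cs(|x_k|+|x_k^+|)/r^2$ times its length.*

*Proof.* See Appendix B. ∎

### C. Proof of Convergence

**Assumption 1** (Conditions on the costs). *The function $\mathcal J$ is continuous with finite infimum $\mathcal J^\star$, and $\mathcal J(w_0)-\mathcal J^\star\le\Delta$ with $\Delta>0$. Let $\mathcal S=\{\mathcal J\le\mathcal J^\star+2\Delta\}$, and let $\mathcal U$ be its open $r$-neighborhood. On $\mathcal U$, each $J_k$ is $C^2$ and satisfies $\|\nabla^2J_k\|\le\delta$ and $|\nabla J_k|\le G$, with $\delta,G>0$.*

For $C^2$ costs, such constants exist whenever $\mathcal S$ is compact. We will prove that the iterates stay in $\mathcal U$.

Let $\bar x$ denote the average of the blocks of $x$, and let $\Pi$ replace every block by this average. Set $\omega=1-\theta\ge\gamma$, and define the seminorm
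$$\xi(x,v)^2=\theta^{-1}\langle x,(I-P+\Pi)x\rangle+\|(I-\Pi)v\|^2 .$$
The operator $I-P+\Pi$ lies between $\omega I$ and $I$, and it is the identity on constant vectors. Hence
$$\|x\|\le\sqrt{\theta/\omega}\,\xi,\qquad|\bar x|\le\sqrt\theta\,\xi,\qquad \xi\le\|x\|/\sqrt\theta+\|v\|.\tag{9}$$
The decomposition in [1, Part II] reduces exact diffusion to $2\times2$ blocks with eigenvalues of modulus $\sqrt\lambda$. We use the following energy form of that fact.

**Lemma 4** (Fundamental contraction). *Let $x^\flat=(P-\Pi)(x+v)$. Then $\xi(x^\flat,v^\flat)\le\sqrt\theta\,\xi(x,v)$.*

*Proof.* The constant mode contributes nothing to the left side. On any other eigenspace of $P$, with eigenvalue $\lambda\in[0,\theta]$, we have $x^\flat=\lambda(x+v)$ and $v^\flat=\lambda v-(1-\lambda)x$. Thus
$$\begin{aligned}
\theta^{-1}(1-\lambda)\|x^\flat\|^2+\|v^\flat\|^2&\le\lambda(1-\lambda)\|x+v\|^2+\|\lambda v-(1-\lambda)x\|^2\\
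&=(1-\lambda)\|x\|^2+\lambda\|v\|^2 .
\end{aligned}$$
Use $\lambda\le\theta$ and sum over the eigenspaces. ∎

Write $w_{k,i}$ for the position of agent $k$ after $i$ iterations.

**Theorem 1** (Exact convergence). *There is an absolute constant $c>0$ with the following property. Suppose Assumption 1 holds, $\tau=1$, and*
$$\mu\Big(\delta+\frac Gr+\frac{\theta G^2}{\Delta}\Big)\le c\,\omega,\qquad m^5\sqrt\theta\,\Big(\frac N\gamma\Big)^3\,\frac{\mu(\Delta+Gr)}{r^2}\le c.\tag{10}$$
*Then Algorithm 1 is well defined, its iterates stay in $\mathcal U$, and the following hold.*

*(a) Without any convexity,*
$$\sum_{i\ge0}\Big[\frac1N\sum_k|\nabla\mathcal J(w_{k,i})|^2+\frac{\delta^2}{N^2}\sum_{k,\ell}d^2(w_{k,i},w_{\ell,i})\Big]\le\frac{8\Delta}\mu .$$

*(b) If $\mathcal J-\mathcal J^\star\le D|\nabla\mathcal J|$ on $\mathcal S$, then for $i\ge1$,*
$$\frac1N\sum_k\mathcal J(w_{k,i})-\mathcal J^\star\le\frac1i\Big(\frac{4D^2}\mu+\frac{32\Delta}\omega\Big).$$

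*(c) If $|\nabla\mathcal J|^2\ge2\nu(\mathcal J-\mathcal J^\star)$ on $\mathcal S$, with $0<\nu\le\delta$, then there is a minimizer $w^\star$ such that*
$$\frac1N\sum_kd^2(w_{k,i},w^\star)\le\frac{130\,\Delta}\nu\,(1-\mu\nu)^i .$$

*Proof.* See Appendix C. ∎

Case (b) covers geodesically convex $\mathcal J$ when every point of $\mathcal S$ is within $D$ of a minimizer. Case (c) covers $\nu$-strongly geodesically convex $\mathcal J$. The individual costs need not be convex in either case.

For $m=1$, condition (10) holds for every sufficiently small constant step-size. This answers the question in the introduction. The restriction $\mu\le c\gamma/\delta$ that it contains has the same order as in the nonconvex Euclidean analysis [20]. We have not optimized the powers of $N/\gamma$ in (10), because a longer filter reduces them to a logarithm. Define
$$\Lambda=\frac N\gamma\Big(\frac\Delta{Gr}+\frac{Gr}\Delta\Big),\qquad\kappa=\frac\delta\nu,\qquad\kappa_r=\frac{\delta+G/r}\nu .$$

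**Theorem 2** (Communication complexity). *For a sufficiently large absolute constant $C_0$, condition (10) holds with*
$$\mu=\frac c{4(\delta+G/r)},\qquad m=\big\lceil C_0\gamma^{-1/2}\log\Lambda\big\rceil.\tag{11}$$
*With this choice, some bracketed term in Theorem 1(a) falls below $\varepsilon$ within*
$$O\Big(\Big(1+\frac{(\delta+G/r)\Delta}{\varepsilon}\Big)\frac{\log\Lambda}{\sqrt\gamma}\Big)$$
*rounds. In case (c), for $0<\varepsilon\le\frac12$, the mean-square distance falls below $\varepsilon\Delta/\nu$ within $O(\kappa_r\gamma^{-1/2}\log\Lambda\,\log(1/\varepsilon))$ rounds.*

*Proof.* By (3), $\theta\le1/\Lambda\le\frac12$ for large $C_0$. Hence $\theta G^2/\Delta\le G/r$, and the first condition in (10) follows. Also,
$$m^5\sqrt\theta\le C\gamma^{-5/2}e^{-m\sqrt\gamma/2}\le C\Lambda^{(5-C_0)/2},$$
while $N/\gamma\le\Lambda$ and $\mu(\Delta+Gr)/r^2\le\Lambda$. This gives the second condition. The counts follow from Theorem 1. ∎

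## III. Comparison with the Euclidean Rates

### A. Step-Sizes Near the Solution

The errors in Lemma 3 are of second order near a solution, so the Euclidean parameters become admissible there. We consider two settings, each with an associated rate $\alpha$:

| Setting | $\mu$ | $\tau$ | $m$ | $\alpha$ |
|---|---|---|---|---|
| plain | $1/\delta$ | $1$ | $1$ | $\min\{1/\kappa,\gamma\}$ |
| accelerated | $1/\sqrt{\delta\nu}$ | $1/(4\sqrt\kappa)$ | $\lceil2/\sqrt\gamma\rceil$ | $1/(5\sqrt\kappa)$ |

In flat space the first rate is due to [3]. The second setting and its Lyapunov argument are adapted from Kovalev, Salim and Richtárik [21]. Acceleration after a transient is also known in centralized Riemannian optimization [22].

**Lemma 5** (Local rates). *Let $\nabla\mathcal J(w^\star)=0$. Suppose that $\nu I\preceq\nabla^2J_k\preceq\delta I$ and $|\nabla J_k|\le G$ on the open ball of radius $r$ about $w^\star$. Run either setting from a state with $p=0$. Let $\Theta\ge2$ be an upper bound for $\kappa$, $N/\gamma$, $G/(\delta r)$ and the initial value of $\|y\|/r$. There is an absolute constant $C_1$ such that, if initially*
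$$\max_kd(w_k,w^\star)+\|\phi\|\le r\,\Theta^{-C_1},\tag{12}$$
*then $\frac1N\sum_kd^2(w_{k,i},w^\star)\le r^2(1-\alpha/2)^i$ for all $i$.*

*Proof.* See Appendix D. ∎

**Theorem 3** (Euclidean leading term). *Suppose Assumption 1 and the gradient inequality of Theorem 1(c) hold, and that $\nabla^2J_k\succeq\nu I$ on $\mathcal U$. Run Algorithm 1 with $\tau=1$ and (11) for $\lceil C\kappa_r\log(\kappa_r\Lambda)\rceil$ iterations. Then switch to the accelerated setting, multiplying $y$ by the ratio of the new step-size to the old one. For $0<\varepsilon\le\frac12$, the mean-square distance to $w^\star$ is at most $\varepsilon r^2$ after*
$$\boxed{\,O\Big(\sqrt{\frac\kappa\gamma}\,\log\frac1\varepsilon+\frac{\kappa_r}{\sqrt\gamma}\,\log^2(\kappa_r\Lambda)\Big)}\tag{13}$$
*rounds and $O(\sqrt\kappa\log(1/\varepsilon)+\kappa_r\log(\kappa_r\Lambda))$ gradients per agent. If one switches to the plain setting, the first term of (13) becomes $(\kappa+1/\gamma)\log(1/\varepsilon)$.*

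*Proof.* See Appendix E. ∎

### B. Comparison with Earlier Bounds

For fixed strongly convex costs, the guarantees in [7]–[12] require a number of rounds that is at best polynomial in $1/\varepsilon$. For example, the $O(\log T)$ regret of [11] gives an error of order $(\log T)/T$. The bounds in Theorems 1(c) and 3 are logarithmic in $1/\varepsilon$.

In flat space of unrestricted dimension, black-box first-order gossip methods need $\Omega(\sqrt{\kappa/\gamma}\log(1/\varepsilon))$ rounds in the worst case, for $\kappa$ bounded away from one [18]. Algorithm 1 is such a method when $\mathcal M$ is flat. The leading term of (13) therefore has the optimal order.

Some transient is unavoidable. On hyperbolic spaces, even a centralized deterministic method can need $\Omega(\kappa/\log\kappa)$ gradients to reduce its distance to the minimizer by a constant factor [23]. We do not claim that the second term of (13) is optimal. Our results also assume exact gradients, a common starting point and known problem constants. Noisy and time-varying costs, which [7] and [9]–[12] allow, are not treated here.

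### C. An Analytical Example

Let $J_k=\frac12d^2(\cdot,a_k)$, with all data within distance $D>0$ of $w_0$.

**Corollary 1** (Fréchet mean). *The agents reach mean-square distance $\varepsilon D^2$ from the Fréchet mean within*
$$O\Big(\frac1{\sqrt\gamma}\Big[\sqrt\zeta\,\log\frac1\varepsilon+\zeta\log^2\frac{N\zeta}\gamma\Big]\Big)$$
*rounds in each of the following cases:*

1. *$\mathcal M$ is a Hadamard manifold with curvature at least $-K$, the radius $D$ is arbitrary, and $\zeta=1+D\sqrt K$.*
2. *$\mathcal M$ has curvature in $[-r_0^{-2},r_0^{-2}]$ and injectivity radius at least $r_0$, with $D\le r_0/10$ and $\zeta=1$.*

*Proof.* Take $r=D/\zeta$ and $\Delta=D^2/2$. On $\mathcal S$ we have $\mathcal J\le3D^2/2$. Each point of $\mathcal S$ is therefore within $\sqrt3D$ of some $a_k$, and within $3D$ of $w_0$. It follows that $d(w,a_k)\le5D$ on $\mathcal U$, so we may take $G=5D$.

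Hessian comparison [24] gives $(\nu,\delta)=(1,5\zeta)$ in case 1 and $(\nu,\delta)=(\frac12,2)$ in case 2. In both cases the ball of radius $3D$ about $w_0$ is convex, it contains $\mathcal S$, and $\mathcal J$ is $\nu$-strongly convex on it. This gives a unique minimizer and the gradient inequality of Theorem 1(c). Finally, $\kappa_r=O(\zeta)$ and $\Lambda=O(N\zeta/\gamma)$. Apply Theorem 3. ∎

Case 1 includes hyperbolic spaces and positive definite matrices of any size. Case 2 includes spheres, rotation groups and Grassmannians.

## Appendix A: Proof of Lemma 1

Rescale so that $r=1$. We use three standard consequences of the curvature bound [24].

- The curvature tensor satisfies $|\mathrm{Rm}(u,v)z|\le C|u||v||z|$.
- On a geodesic of length at most $\frac15$, parametrized by $[0,1]$, a Jacobi field with $Y(0)=0$ satisfies $|Y(t)|\le C|Y(1)|$.
- At distance $t\le\frac15$ from $o$, the eigenvalues of $\nabla^2\frac12d^2(\cdot,o)$ lie in $[t\cot t,\ t\coth t]$.

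The left side of (4) is the distance from the identity of the holonomy around the triangle. It does not depend on the labeling of the vertices, so assume that the side $\beta:[0,1]\to\mathcal M$ from $b$ to $o$ is shortest.

Put $H(s,t)=\mathrm{Exp}_a(t\,\mathrm{Log}_a\beta(s))$. Then $|\partial_tH|\le2D$ and $|\partial_sH|\le Cd$. Extend a unit vector at $a$ to a field $X(s,t)$ that is parallel in $t$. We have $\nabla_sX(s,0)=0$ and
$$|\nabla_t\nabla_sX|=|\mathrm{Rm}(\partial_tH,\partial_sH)X|\le CdD.$$
Thus $|\nabla_sX(s,1)|\le CdD$, and integrating along $\beta$ proves (4).

Let $F(a,b,o)$ be the vector in (5). Since $\Gamma_{ab}\mathrm{Log}_ba=-\mathrm{Log}_ab$,
$$\Gamma_{ab}F(b,o,a)-F(a,b,o)=(\Gamma_{ab}\Gamma_{bo}-\Gamma_{ao})\mathrm{Log}_oa .$$
By (4), a cyclic relabeling changes $|F|$ by at most $CdD^2$. We may therefore assume that $ab$ is the shortest side. Along this side, the field $\mathrm{Log}_{(\cdot)}o=-\nabla\frac12d^2(\cdot,o)$ has covariant derivative $-I+O(D^2)$. Integrating from $a$ to $b$ gives (5). ∎

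## Appendix B: Proof of Lemma 3

Again let $r=1$.

(a) Lemma 1, applied to the triangles $(b,w_k,w_\ell)$, gives $\|B-B_0\|\le C\rho^2$ and $\|\sigma-B_0x\|\le C\rho^3$. Therefore
$$\|\sigma+B\phi-B_0(x+v)\|\le C\rho^2Z,\qquad\|\sigma+B\phi\|\le CZ.\tag{14}$$
Markov's polynomial inequality, applied to $\chi-\frac12$, gives $|q|\le\max|\chi'|\le m^2$ on $[0,1]$. This proves the bound on $\|y'\|$.

For symmetric $X,Y$ of norm at most one, the Chebyshev recurrence gives
$$T_j(X)-T_j(Y)=U_{j-1}(X)(X-Y)+2\sum_{l=1}^{j-1}U_{j-1-l}(X)(X-Y)T_l(Y).$$
Here $U_j$ is the Chebyshev polynomial of the second kind, and $\|U_j(X)\|\le j+1$. The difference thus has norm at most $j^2\|X-Y\|$. The coefficients of $q$ in the basis $T_j(2t-1)$, $j<m$, have modulus at most $2m^2$. Hence
$$\|q(BB^*)-q(B_0B_0^*)\|\le Cm^5\rho^2 .$$
Combining this with (14) and $q(B_0B_0^*)B_0=B_0q(L)$ bounds $y'-y^\flat$. The identity $\phi'-v^\flat=(B_0-B)^*y'-B_0^*(y'-y^\flat)$ completes (7).

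(b) Apply (5) to the triangles $(b,w_k,w_k^+)$ and $(b,b^+,w_k^+)$:
$$\mathrm{Log}_bw_k^+=x_k+t_k+O(s^2|x_k|)=u+x_k^++O(s^2|x_k^+|).$$
This is (8). Applying (4) to the same triangles gives
$$\|\Gamma_{bb^+}\Gamma_{b^+w_k^+}\Gamma_{w_k^+w_k}-\Gamma_{bw_k}\|\le Cs(|x_k|+|x_k^+|).\qquad∎$$

## Appendix C: Proof of Theorem 1

Rescale so that $r=1$. The constants $C$ below do not depend on $c$, which is chosen small at the end. Put $n=N/\gamma$ and $R^2=\mu\Delta+\mu^2G^2/\omega$. Note that $1/n\le\omega$ and $\mu G\le R$. Condition (10) implies
$$\mu\delta\le c\omega,\qquad\mu G\le c\omega,\qquad m^5\sqrt\theta\,n^3R^2\le c.\tag{15}$$

Let $g$ collect the local gradients, transported to the reference point. This point is used only in the analysis. It starts at $b_0=w_0$ and moves by
$$b_{i+1}=\mathrm{Exp}_{b_i}u_i,\qquad u_i=\bar x_i+\bar v_i=\bar x_i-\mu\bar g_i .$$
The last equality holds because $B_0^*y$ has zero mean for *every* $y$. This is where the link variables are essential.

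Let $\xi_i=\xi(x_i,v_i)$ and $h_i=\nabla\mathcal J(b_i)$. Let $y_i^\circ$ be the projection of $y_i$ onto $\ker B_0^*$, that is, the part of $y_i$ that circulates around cycles. Define
$$\Psi_i=\mu\big(\mathcal J(b_i)-\mathcal J^\star\big)+16\theta\xi_i^2/\omega .$$
Since $x_0=0$ and $y_0=0$, we have $\xi_0\le\mu G$. By (10), $\Psi_0\le2\mu\Delta$.

We prove by induction that every step is well defined and satisfies
$$\xi_{i+1}^2\le(1-\omega/4)\xi_i^2+4c^2\omega|u_i|^2,\tag{16}$$
$$\|y^\circ_{i+1}\|\le\|y_i^\circ\|+(\xi_i^2+|u_i|^2)/(20R),\tag{17}$$
$$\Psi_{i+1}\le\Psi_i-\tfrac12\mu^2|h_i|^2-\tfrac18|u_i|^2-2\theta\xi_i^2.\tag{18}$$

**Step 1: bounds at time $i$.** Suppose (16)–(18) hold at all earlier times. From (18), $b_i\in\mathcal S$ and $\sum_{j<i}|u_j|^2\le16\mu\Delta$. Summing (16) gives
$$\sum_{j\le i}\xi_j^2\le4\xi_0^2/\omega+256c^2\mu\Delta\le4R^2 .$$
Summing (17) then gives $\|y_i^\circ\|\le R$.

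We now drop the index $i$. Set $\varrho=\sqrt{\theta n}\,\xi$ and $s=|u|+\varrho$. By (9) and (15),
$$\max_k|x_k|\le\varrho\le2\sqrt c\,\omega .$$
The agents therefore lie in $\mathcal U$, and $|u|\le\sqrt\theta\,\xi+\mu G$. It follows that $|u|\le3R$ and $s\le C\sqrt c\,\omega$.

We have $B_0^*y=-(I-\Pi)(\mu g+v)$, and the nonzero singular values of $B_0$ are at least $\sqrt\gamma$. Hence
$$\|y\|\le R+(\mu G+\xi)/\sqrt\gamma,\qquad Z\le C\sqrt n\,R.\tag{19}$$
Let $E_1=m^5\varrho^2Z$ and $E_2=m^2s\varrho Z$. Then
$$E_1\le Cm^5\theta n^{3/2}R\xi^2,\qquad E_2\le Cm^2\sqrt\theta\,n^{3/2}R(|u|+\xi)\xi .$$
By (15), these imply
$$E_1\le Cc\sqrt\theta\,\omega\xi,\qquad E_2\le Cc\,\omega\xi,\qquad E_1+E_2\le Cc\,(\xi^2+|u|^2)/R.\tag{20}$$

**Step 2: disagreement.** Below, $u$ also denotes the vector with all blocks equal to $u$. The mean of $v^\flat$ is $u-\bar x$. Lemma 4, (7), (9) and (20) therefore give
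$$\|\phi'-u\|\le\|(I-\Pi)v^\flat\|+|\bar x|+CE_1\le3\sqrt\theta\,\xi .$$
In particular $|\phi'_k|\le3s$. So Lemma 3(b) applies with $t_k=\phi_k'$, and all geodesics involved lie in $\mathcal U$.

Since $x+v^\flat-u=x^\flat$, estimates (7) and (8) yield
$$\|x^+-x^\flat\|\le CE_1+Cs^2(\|x\|+\|x^+\|).$$
Both $\|x\|$ and $\|x^\flat\|$ are at most $\sqrt{\theta/\omega}\,\xi$. Absorbing the term in $\|x^+\|$ gives $\|x^+\|\le C\sqrt{\theta/\omega}\,\xi$. Consequently $\max_k|x_k^+|\le C\varrho$ and
$$\|x^+-x^\flat\|\le Cc\sqrt\theta\,\omega\xi.\tag{21}$$

The transport estimate of Lemma 3(b), together with (7) and the Hessian bound, gives
$$\|y^+-y^\flat\|\le C(E_1+E_2),\qquad\mu\|g^+-g\|\le\mu\delta\|\phi'\|+CE_2 .$$
Because $y^\flat-y$ lies in the range of $B_0$, the first bound and (20) prove (17). Using $v^+=-\mu g^+-B_0^*y^+$ and (6), we also get
$$\|v^+-v^\flat\|\le c\omega|u|+Cc\,\omega\xi.\tag{22}$$
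Lemma 4, (9), (21) and (22) now imply
$$\xi^+\le(\sqrt\theta+Cc\omega)\xi+c\omega|u|\le(1-\omega/4)\xi+c\omega|u|,$$
where we used $\sqrt\theta\le1-\omega/2$. Convexity of the square gives (16).

**Step 3: descent.** Since $|\bar g-h|\le\delta\|x\|$, we have
$$|u+\mu h|\le|\bar x|+\mu\delta\|x\|\le2\sqrt\theta\,\xi.$$
Taylor's inequality along the geodesic from $b$ to $b^+$ gives
$$\begin{aligned}
\mu\big(\mathcal J(b^+)-\mathcal J(b)\big)&\le\mu\langle h,u\rangle+\tfrac12\mu\delta|u|^2\\
&=-\tfrac12\mu^2|h|^2-\tfrac12(1-\mu\delta)|u|^2+\tfrac12|u+\mu h|^2 .
\end{aligned}$$
Adding $16\theta/\omega$ times (16) proves (18) for small $c$. The induction is complete.

**Step 4: rates.** Write $\Psi=\Psi'+\Psi''$ for the two terms in the definition of $\Psi$. Then $2\theta\xi^2=\omega\Psi''/8$ and $\|x\|^2\le\Psi''/16$.

(a) The $i$-th bracket is at most $2|h_i|^2+6\delta^2\|x_i\|^2$. Since $\mu^2\delta^2\|x_i\|^2\le\theta\xi_i^2$, this is at most $4(\Psi_i-\Psi_{i+1})/\mu^2$. Sum over $i$.

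(b) Use (18), the bound $\Psi''\le2\mu\Delta$ and the Cauchy–Schwarz inequality:
$$\Psi_i-\Psi_{i+1}\ge\frac{(\Psi_i')^2}{2D^2}+\frac{(\Psi_i'')^2}{16\mu\Delta/\omega}\ge\frac{\Psi_i^2}{2D^2+16\mu\Delta/\omega}.$$
Passing to reciprocals gives $\Psi_i\le(2D^2+16\mu\Delta/\omega)/i$. By Taylor's inequality and (18),
$$\frac\mu N\sum_k\big(\mathcal J(w_{k,i})-\mathcal J^\star\big)\le\Psi_i'+\tfrac12\mu^2|h_i|^2+\|x_i\|^2\le2\Psi_i .$$

(c) Since $\mu\nu\le\omega/8$, (18) gives $\Psi_i-\Psi_{i+1}\ge\mu\nu\Psi_i$. Hence
$$\Psi_i\le2\mu\Delta(1-\mu\nu)^i.\tag{23}$$
We also have $|u_i|^2\le8(\Psi_i-\Psi_{i+1})$. If $\Psi_i=0$, then $u_i=0$. Otherwise,
$$|u_i|\le\frac{\sqrt8\,(\Psi_i-\Psi_{i+1})}{\sqrt{\mu\nu\Psi_i}}\le\sqrt{\frac{32}{\mu\nu}}\,\big(\sqrt{\Psi_i}-\sqrt{\Psi_{i+1}}\big).$$
Thus $b_i$ converges to a point $w^\star$, which is a minimizer by (23), and $d^2(b_i,w^\star)\le32\Psi_i/(\mu\nu)$. The mean-square distance of the agents from $w^\star$ is at most $2d^2(b_i,w^\star)+2\|x_i\|^2$. The claim follows from (23). ∎

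## Appendix D: Proof of Lemma 5

Rescale the metric and the costs so that $r=\delta=1$. We keep the letter $\delta$ in formulas. In this appendix, $O(\cdot)$ hides a factor $\Theta^C$.

Use Lemma 3 with the fixed reference point $b=w^\star$. Let $g_k^\star=\nabla J_k(w^\star)$, and now let $g$ denote the transported gradient *minus* $g^\star$. Then $\|g\|\le\delta\|x\|$. Define
$$\eta=B_0^*y+\mu g^\star,\qquad z=x+p,\qquad a=x-\tau p,\qquad E=\|x\|+\|p\|+\|\eta\|.$$
The vector $\eta$ has zero mean. With $\tilde z=(1-\tau)z+\tau x$, we have $x+v=\tilde z-\mu g-\eta$.

Suppose for now that $\|y\|\le2\Theta$ and that $E\le\Theta^{-C}$ for a large $C$. By Lemma 3, the next values of $z$, $\eta$ and $a$ differ by $O(E^2)$ from
$$z^\flat=P(x+v),\qquad\eta^\flat=\eta+(I-P)(x+v),\qquad a^\flat=(1-\tau)a+\tau z^\flat.\tag{24}$$
Moreover, $\|y^+\|\le\|y\|+O(E)$.

**Convexity up to cubic errors.** Let
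$$f(x)=\frac1N\sum_k\big[J_k(\mathrm{Exp}_{w^\star}x_k)-J_k(w^\star)-\langle g_k^\star,x_k\rangle\big].$$
Taylor's inequality along geodesics from $w^\star$ gives $\frac\nu2\|x\|^2\le f(x)\le\frac\delta2\|x\|^2$. For $\|x'\|=O(E)$, apply it along the geodesics from $w_k$ to $\mathrm{Exp}_{w^\star}x_k'$ and use (5):
$$\tfrac\nu2\|x'-x\|^2-O(E^3)\le f(x')-f(x)-\langle g,x'-x\rangle\le\tfrac\delta2\|x'-x\|^2+O(E^3).\tag{25}$$
The same estimate holds at any base point of size $O(E)$. Changing the argument of $f$ by $O(E^2)$ therefore changes its value by $O(E^3)$.

Put $\beta=\langle g,x\rangle-f(x)$. Taking $x'=0$, and then $x'=g/\delta$, in the lower bound of (25) gives
$$\beta\ge\max\Big\{\frac\nu2\|x\|^2,\ \frac{\|g\|^2}{2\delta}\Big\}-O(E^3).\tag{26}$$
Inverses of $I-P$ below act on vectors of zero mean.

**Plain setting.** Here $p=0$ and $z=x$. Let
$$V=\|z\|^2+\langle\eta,(I-P)^{-1}\eta\rangle,\qquad\hat x=x-\mu g.$$
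On a nonconstant eigenspace of $P$ with eigenvalue $\lambda$, we have $z^\flat=\lambda(\hat x-\eta)$ and $\eta^\flat=\lambda\eta+(1-\lambda)\hat x$. Hence
$$\|z^\flat\|^2+\frac{\|\eta^\flat\|^2}{1-\lambda}=\|\hat x\|^2+\frac{\lambda\|\eta\|^2}{1-\lambda}-\lambda(1-\lambda)\|\hat x-\eta\|^2 .$$
On the constant mode, $z^\flat=\hat x$. From $\langle g,x\rangle=f(x)+\beta$ and (26), we get $\|\hat x\|^2\le(1-1/\kappa)\|x\|^2+O(E^3)$. Since $\lambda\le1-\gamma$, the value $V^\flat$ of $V$ at (24) satisfies
$$V^\flat\le(1-\alpha)V+O(E^3).\tag{27}$$

**Accelerated setting.** Here $\theta\le\frac12$, so $Q=P(I-P)^{-1}$ satisfies $0\preceq Q\preceq I$. Write $\|\eta\|_Q^2=\langle\eta,Q\eta\rangle$, and let
$$W=\|z\|^2+\frac{2\mu}\tau f(a),\qquad V=W+\|\eta\|_Q^2+\tau\|\eta\|^2 .$$
Put $t=z^\flat-\tilde z=-\mu g-\eta^\flat$. Then $a^\flat-x=\tau t$, and
$$\|z^\flat\|^2\le(1-\tau)\|z\|^2+\tau\|x\|^2-\|t\|^2-2\mu\langle g,z^\flat\rangle-2\langle\eta^\flat,z^\flat\rangle .$$
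Since $(I-\Pi)z^\flat=Q(\eta^\flat-\eta)$,
$$2\langle\eta^\flat,z^\flat\rangle\ge\|\eta^\flat\|_Q^2-\|\eta\|_Q^2 .$$
Next, $\tau z^\flat=(a^\flat-x)-(1-\tau)(a-x)+\tau x$. By (25),
$$\tau\langle g,z^\flat\rangle\ge f(a^\flat)-(1-\tau)f(a)+\tau\beta-\tfrac12\delta\tau^2\|t\|^2-O(E^3).$$
Combine these three inequalities and use $\mu\delta\tau=\frac14$:
$$W^\flat+\|\eta^\flat\|_Q^2\le(1-\tau)W+\|\eta\|_Q^2+\tau\|x\|^2-2\mu\beta-\tfrac34\|t\|^2+O(E^3).$$
By (26) and $\mu\nu=4\tau$,
$$2\mu\beta\ge\tau\|x\|^2+2\tau\mu^2\|g\|^2-O(E^3).$$
Also $\tau\|\eta^\flat\|^2\le2\tau\|t\|^2+2\tau\mu^2\|g\|^2$, and $2\tau\le\frac12$. Therefore
$$V^\flat\le(1-\tau)W+\|\eta\|_Q^2+O(E^3)\le\frac V{1+\tau}+O(E^3).$$
Since $\tau/(1+\tau)\ge\alpha$, (27) holds in this setting too.

**Induction.** In both settings, $E^2=O(V)$, $V=O(E^2)$ and $1/\alpha=O(1)$. The true step differs from (24) by $O(E^2)$. So, whenever $V$ is below a sufficiently high fixed power of $1/\Theta$,
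$$V^+\le(1-\alpha)V+O(V^{3/2})\le(1-\alpha/2)V .$$
Initially $\phi=-\mu g-\eta+O(\|x\|^2)$, so (12) gives $E_0=O(\Theta^{-C_1})$. As long as the contraction holds, $\sum_iE_i=O(E_0)$ and $\|y_i\|\le\Theta+O(E_0)$. For large $C_1$, the two standing bounds on $\|y\|$ and $E$ therefore persist at every iteration. Finally,
$$\|x_i\|^2\le O(V_0)(1-\alpha/2)^i\le(1-\alpha/2)^i.\qquad∎$$

## Appendix E: Proof of Theorem 3

Let $r=1$ and $\Theta_0=\kappa_r\Lambda$, and use the notation of Appendix C for the first stage. By (3), (11) and (19), each of
$$\kappa,\quad N/\gamma,\quad G/\delta,\quad\Delta/\nu,\quad\mu\Delta,\quad1/\theta,\quad\sup_i\|y_i\|$$
is at most $\Theta_0^C$. The same is true of the ratio of the two step-sizes.

Since $\|B-B_0\|\le C\varrho_i^2$, we have
$$\|\phi_i\|\le\|v_i\|+C\varrho_i^2\|y_i\|\le2\xi_i+|u_i|+C\varrho_i^2\|y_i\|.$$
Here $\xi_i^2\le\Psi_i/\theta$, $|u_i|^2\le8\Psi_i$ and $\varrho_i^2\le n\Psi_i$. By (23) and Theorem 1(c),
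$$\max_kd(w_{k,i},w^\star)+\|\phi_i\|\le\Theta_0^C\big(1-c/(4\kappa_r)\big)^{i/2}.$$
At the switch, $p=0$, and both $y$ and $\phi$ are multiplied by the ratio of the step-sizes. Lemma 5 thus applies after $C\kappa_r\log\Theta_0$ iterations, with $\Theta$ a fixed power of $\Theta_0$.

Each first-stage iteration costs $O(\gamma^{-1/2}\log\Lambda)$ rounds. The second stage needs $O(\alpha^{-1}\log(1/\varepsilon))$ iterations of $m+1$ rounds each. Adding the two stages gives the stated bounds. ∎
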